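\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dt}{D_T}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\mc}{\mathsf{mc}}
\newcommand{\sens}{\mathsf{sens}}

\title{\bf MST Verification and Sensitivity in MPC\\ with One Jump Pointer per Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coy, Czumaj, Mishra, and Mukherjee proved that a minimum spanning tree (MST) $T$ can be verified, and the sensitivities of all edges computed, in $O(\log \dt)$ rounds of Massively Parallel Computation (MPC) with $O(n^\delta)$ memory per machine and linear global memory. Here $\dt$ is the diameter of $T$. Their algorithms are randomized and rest on DFS numbering and a hierarchical clustering.

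We give a short proof of both theorems, with deterministic algorithms. Every vertex stores one skew-binary jump pointer, and every non-tree edge walks along its tree path in $O(\log \dt)$ moves. Reading maxima during the walk solves verification. Writing minima during the same walk, and then passing them from long jumps to short ones, solves sensitivity. Like the original proof, ours begins by rooting $T$ with a known algorithm. An appendix proves that step too, so that sorting and prefix sums are the only parallel algorithms taken on trust.
\end{abstract}

\section{Introduction}

In the \emph{MPC} model \cite{KSV10,GSZ11}, the input is spread arbitrarily over machines that work in synchronous rounds. In a round, a machine computes on the data it holds, and then sends and receives at most as many words as its \emph{local memory} can store. The \emph{global memory} is the sum of the local memories.

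Our input is a simple graph $G=(V,E)$ with $n\ge 2$ vertices and $m$ edges, together with a tree $T\subseteq E$. Vertex identifiers have $O(\log n)$ bits, and each edge weight $w(e)$ takes $O(1)$ words. We allow local memory $O(n^\delta)$, for an arbitrary constant $\delta\in(0,1)$, and global memory $O(m+n)$. We study two problems.

\begin{definition}[\textbf{MST Verification}]
Decide whether $T$ is an MST of $G$.
\end{definition}

\begin{definition}[\textbf{MST Sensitivity}]
Suppose that $T$ is an MST of $G$. For every edge $e$, compute the following threshold $\sens(e)$, where only the weight of $e$ is changed:
\begin{itemize}
\item if $e\in T$, the infimum of the increases after which $e$ lies in no MST ($\infty$ if there is no such increase);
\item if $e\notin T$, the least decrease after which $e$ lies in some MST.
\end{itemize}
\end{definition}

Simulating PRAM algorithms solves both problems in $O(\log n)$ rounds. Coy, Czumaj, Mishra, and Mukherjee \cite{CCMM24} improved this to $O(\log\dt)$ rounds, with high probability, where $\dt$ is the diameter of $T$. (Throughout, $O(\log \dt)$ stands for $O(1+\log \dt)$.) The purpose of this paper is to give a simpler proof of their result.

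\subsection{Our Results}

We obtain both upper bounds of \cite{CCMM24} with the same rounds and memory, and without randomness. Neither algorithm needs to know $\dt$.

\medskip\noindent\textbf{Theorem~\ref{thm:ver} (MST Verification).}
\emph{Whether a tree $T\subseteq E$ is an MST of $G$ can be decided deterministically in $O(\log\dt)$ rounds, with local memory $O(n^\delta)$ and global memory $O(m+n)$.}

\medskip\noindent\textbf{Theorem~\ref{thm:sens} (MST Sensitivity).}
\emph{Given an MST $T$ of $G$, the sensitivities of all edges can be computed deterministically within the same bounds.}

\medskip
Both results extend to forests (Remark~\ref{rem:forest}). We do not revisit the conditional lower bound of \cite{CCMM24}.

\subsection{Technical Challenges and Contributions}

Each non-tree edge determines a path in $T$. Verification asks for the heaviest edge on each of these paths. Sensitivity also asks, for each tree edge, for the lightest non-tree edge whose path contains it. Storing the $2^i$-th ancestor of every vertex for every $i$ would answer both questions in $O(\log \dt)$ rounds, but it takes $\Theta(n\log\dt)$ words. The difficulty is thus one of memory.

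The solution in \cite{CCMM24} is to shrink the tree by a factor polynomial in $\dt$. This requires a DFS interval labeling \cite{ASZ19}, dynamic programming on trees \cite{GLM23}, and a contraction routine \cite{CC22}. The resulting clustering is used three times: for lowest common ancestors, for verification, and for sensitivity. Each use needs its own bookkeeping, namely undoing the contractions, maintaining weight-preserving labels, and creating and splitting root-to-leaf notes.

We show that, once $T$ is rooted, it need not be shrunk at all. One jump pointer per vertex suffices, if the jumps are chosen so that
\begin{enumerate}
\item every long jump consists of one edge followed by two shorter jumps, and
\item every tree path can be traversed with $O(\log\dt)$ jumps and single edges.
\end{enumerate}
The first property lets us move maxima from short jumps to long ones, and minima from long jumps to short ones. The second lets each non-tree edge visit its whole path while holding only $O(1)$ words. No DFS numbering, separate computation of lowest common ancestors, or transformation of $G$ is needed.

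\subsection{Related Work}

The data structure is not new. Jump pointers with these two properties are Myers's skew-binary pointers \cite{Mye83}. Their use for lowest common ancestors is known \cite{Kme}, and they are folklore in programming contests as a linear-memory form of binary lifting. Representing all fundamental cycles by one acyclic network, and evaluating it forwards with maxima and backwards with minima, is the idea of Tarjan's transmuter \cite{Tar82}. Our contribution is to observe that Myers's pointers give such a network of depth $O(\log\dt)$, which can be built and used in MPC without ever storing the connections of the non-tree edges.

Faster sequential algorithms for the two problems appear in \cite{DRT92,Pet15}, and optimal $O(\log n)$-time PRAM algorithms in \cite{DT97}. In MPC, Andoni, Stein, and Zhong \cite{ASZ19} compute lowest common ancestors in linear memory in a different way, by keeping ancestor tables only on a compressed tree. Balliu, Latypov, Maus, Olivetti, and Uitto \cite{BLMOU23} root forests in a number of rounds logarithmic in the diameter. Appendix~\ref{app:root} is a streamlined version of their method.

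\section{Preliminaries and Tools}

All round bounds below are deterministic and hold with local memory $O(n^\delta)$ and global memory $O(m+n)$. A \emph{record} is a tuple of $O(1)$ words.

\begin{lemma}[\cite{Goo99,GSZ11}; see also {\cite[Section~2.2]{CC22}}]
\label{lem:prim}
Sorting $O(m+n)$ records, and computing their prefix sums under an associative operation, take $O(1)$ rounds.
\end{lemma}

Consequently, the following also takes $O(1)$ rounds. Every record reads $O(1)$ other records, specified by key, and sends values to $O(1)$ other records, where values sent to the same place are combined by minimum, maximum, or sum. To do this, sort the requests together with their targets by key, and use a prefix sum within each key to copy or combine the values. Sections~\ref{sec:jump}--\ref{sec:sens} use only operations of this kind, with one record per vertex and one per edge.

The tree $T$ spans $G$ exactly when it has $n-1$ edges. We count them and reject if there are fewer. We then root $T$, as is also done in \cite{CCMM24}.

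\begin{theorem}[{\cite[Theorem~1.2]{BLMOU23}}]
\label{thm:root}
A forest whose components have diameter at most $D$ can be rooted in $O(\log D)$ rounds, without knowledge of $D$.
\end{theorem}

Appendix~\ref{app:root} derives the case of a tree, which is all that our two theorems need, from Lemma~\ref{lem:prim}.

Let $r$ be the root. For $v\ne r$, let $p(v)$ be its parent and let $e_v=\{v,p(v)\}$. We write $d(v)$ for the depth of $v$. For a non-tree edge $f$, let $P(f)$ be the set of edges on the path in $T$ between the endpoints of $f$. For $f\notin T$ and $e\in T$, define
\[
\hi(f)=\max\{w(e'): e'\in P(f)\},\qquad
\mc(e)=\min\{w(f'): f'\notin T,\ e\in P(f')\},
\]
where $\min\emptyset=\infty$. We use two textbook facts \cite{Tar83}. A spanning tree $T$ is an MST if and only if $w(f)\ge\hi(f)$ for all $f\notin T$. An edge that is strictly heavier than all other edges of some cycle lies in no MST.

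\subsection{Jump Pointers}
\label{sec:jump}

We first compute depths by pointer doubling. Each $v\ne r$ starts with $q(v)=p(v)$ and $\ell(v)=1$, and the root with $q(r)=r$ and $\ell(r)=0$. Until all pointers equal $r$, all vertices simultaneously perform
\[
\ell(v)\gets \ell(v)+\ell(q(v)),\qquad q(v)\gets q(q(v)).
\]
Throughout, $\ell(v)$ is the distance from $v$ to its ancestor $q(v)$, and it doubles unless $q(v)$ reaches $r$. So after $O(\log\dt)$ rounds we have $\ell(v)=d(v)$. Let $h\le\dt$ be the largest depth, and let $K=\lceil\log_2(h+1)\rceil=O(\log\dt)$.

The length of a jump will depend only on the depth at which it starts.

\begin{definition}[Intervals]
The interval of \emph{rank} $K$ is $\{1,\dots,2^K-1\}$. Given an interval of rank $k\ge2$, remove its largest element and cut the rest into a lower and an upper half. These are its two \emph{children}. They have rank $k-1$ and $2^{k-1}-1$ elements each.
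\end{definition}

By construction, any two intervals are nested or disjoint, and an integer lies in at most $K$ of them. Every $i\in\{1,\dots,2^K-1\}$ is the largest element of exactly one interval, which we call $I_i$. For example, if $K=3$, then $I_7=\{1,\dots,7\}$ has children $I_3=\{1,2,3\}$ and $I_6=\{4,5,6\}$, and $I_1,I_2,I_4,I_5$ are singletons.

\begin{definition}[Jumps, Blocks, Pieces]
The \emph{rank} of a vertex $v\neq r$ is the rank of $I_{d(v)}$. Its \emph{jump pointer} $j(v)$ is its ancestor at depth $\min I_{d(v)}-1$. Its \emph{block} $B(v)$ is the set of edges on the path from $v$ to $j(v)$. A \emph{piece} is a block or a set consisting of one tree edge.
\end{definition}

There are fewer than $2n$ pieces, and each can be represented at its lowest vertex. If $v$ has rank $1$, then $j(v)=p(v)$ and $B(v)=\{e_v\}$. If $v$ has rank $k\ge2$, put $v'=p(v)$ and $v''=j(v')$. The depths of $v'$ and $v''$ are the largest elements of the upper and the lower child of $I_{d(v)}$, respectively. Hence $v'$ and $v''$ have rank $k-1$, and
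\begin{equation}
\label{eq:split}
j(v)=j(v''),\qquad B(v)=\{e_v\}\sqcup B(v')\sqcup B(v'').
\end{equation}

\begin{lemma}
\label{lem:build}
In $O(\log\dt)$ rounds, every vertex $v\ne r$ can learn $j(v)$ and the largest weight $M(v)$ of an edge in $B(v)$.
\end{lemma}
\begin{proof}
Each vertex computes its rank locally from $d(v)$ and $K$. Vertices of rank $1$ set $j(v)=p(v)$ and $M(v)=w(e_v)$. Then, for $k=2,\dots,K$, all vertices of rank $k$ read the records of $v'$ and $v''$. Following \eqref{eq:split}, they set $j(v)=j(v'')$ and $M(v)=\max\{w(e_v),M(v'),M(v'')\}$.
\end{proof}

\subsection{Walking Along Tree Paths}

We first analyze a walk on depths alone. For $0\le t\le s\le h$, the \emph{climb from $s$ to $t$} starts at $i=s$ and repeats the following move while $i>t$. If $t\notin I_i$, it \emph{jumps} to $\min I_i-1$, which is at least $t$. Otherwise it \emph{steps} to $i-1$.

\begin{lemma}
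\label{lem:climb}
A climb makes at most $4K+1$ moves.
\end{lemma}
\begin{proof}
Suppose that a move starts at $i$, and that $I_i$ is a child of $I_y$. Then $t<i<y$ and $i\in I_y$. We claim that $I_y$ contains $s$ or $t$.

If $y\ge s$, then $i\le s\le y$, so $s\in I_y$. If $y<s$, consider the move that goes from a position $z\ge y$ to a position smaller than $y$. Were it a jump, we would have $y\in I_z$ and hence $I_y\subseteq I_z$, so the climb would skip $i$. It is therefore a step. This means that $z=y$ and $t\in I_y$, proving the claim.

At most $2K$ intervals contain $s$ or $t$, and they have at most $4K$ children. At most one further move starts at the largest element of the interval of rank $K$.
\end{proof}

The \emph{walk} of a non-tree edge $f$ uses two vertices $u$ and $v$, initially the endpoints of $f$. While $u\ne v$, it names them so that $d(u)\ge d(v)$ and performs one of the following iterations.
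\begin{enumerate}
\item If $d(u)>d(v)$: move $u$ to $j(u)$ if $d(j(u))\ge d(v)$, and to $p(u)$ otherwise.
\item If $d(u)=d(v)$: move $u,v$ to $j(u),j(v)$ if $j(u)\ne j(v)$, and to $p(u),p(v)$ otherwise.
\end{enumerate}
A move from $x$ to $j(x)$ \emph{traverses} the piece $B(x)$, and a move from $x$ to $p(x)$ traverses the piece $\{e_x\}$.

\begin{lemma}
\label{lem:walk}
The pieces traversed by the walk of $f$ partition $P(f)$. The walks of all non-tree edges can be run together in $O(\log\dt)$ rounds. In doing so, each walk may read a value from, and send a value to, every piece that it traverses.
\end{lemma}
\begin{proof}
Let $a$ be the lowest common ancestor of the endpoints of $f$. While the depths differ, the deeper vertex performs exactly the climb from its own depth to the depth of the other. If the two vertices then coincide, both are at $a$.

Otherwise they are distinct and at equal depth. From now on, $j(u)$ and $j(v)$ have equal depth, and they are distinct exactly when that depth is at least $d(a)+1$. So both vertices perform the climb to depth $d(a)+1$. There $j(u)=j(v)$, and one last iteration moves both to their parent $a$.

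In either case, each endpoint travels exactly along its path to $a$, which gives the partition. By Lemma~\ref{lem:climb}, there are at most $2(4K+1)+1$ iterations. A walk stores only its current pair $(u,v)$, and an iteration accesses $O(1)$ vertex records. Thus one iteration of all walks takes $O(1)$ rounds.
\end{proof}

\section{MST Verification}

\begin{theorem}[\textbf{MST Verification}]
\label{thm:ver}
Let $\delta\in(0,1)$ be a constant, let $G=(V,E)$ be an edge-weighted graph, and let $T\subseteq E$ be a tree of diameter $\dt$. A deterministic MPC algorithm decides whether $T$ is an MST of $G$ in $O(\log\dt)$ rounds, with local memory $O(n^\delta)$ and global memory $O(m+n)$.
\end{theorem}
\begin{proof}
Check that $T$ spans $G$, root it, compute the depths, and apply Lemma~\ref{lem:build}. The largest weight in each piece is now known: it is $M(x)$ for $B(x)$, and $w(e_x)$ for $\{e_x\}$. Run the walks, and let each keep the maximum of these values over the pieces it traverses. By Lemma~\ref{lem:walk}, the walk of $f$ ends with $\hi(f)$. Accept if and only if $w(f)\ge\hi(f)$ for all non-tree edges $f$.
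\end{proof}

\section{MST Sensitivity}
\label{sec:sens}

\begin{theorem}[\textbf{MST Sensitivity}]
\label{thm:sens}
Let $\delta\in(0,1)$ be a constant, let $G=(V,E)$ be an edge-weighted graph, and let $T$ be an MST of $G$ of diameter $\dt$. A deterministic MPC algorithm computes $\sens(e)$ for all $e\in E$ in $O(\log\dt)$ rounds, with local memory $O(n^\delta)$ and global memory $O(m+n)$.
\end{theorem}

We recall the classical formulas for the sensitivities.

\begin{observation}[\cite{Tar82}]
\label{obs:sens}
We have $\sens(f)=w(f)-\hi(f)$ for $f\notin T$, and $\sens(e)=\mc(e)-w(e)$ for $e\in T$.
\end{observation}
\begin{proof}
As long as $f$ weighs more than $\hi(f)$, it is strictly heaviest on the cycle $P(f)\cup\{f\}$. At weight $\hi(f)$, the tree $T$ is still an MST, and exchanging $f$ for a heaviest edge of $P(f)$ gives another.

As long as $e$ weighs at most $\mc(e)$, the tree $T$ satisfies the MST criterion. At any larger weight, $e$ is strictly heaviest on the cycle of a non-tree edge that attains $\mc(e)$.
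\end{proof}

The values $\mc(e)$ are found by running the verification algorithm in the opposite direction.

\begin{lemma}
\label{lem:mc}
The values $\mc(e)$, for all $e\in T$, can be computed in $O(\log\dt)$ rounds.
\end{lemma}
\begin{proof}
Give every piece $X$ a tag $\tau(X)$, initially $\infty$. A piece that is sent some values keeps the minimum of these and its tag. Run the walks, and let the walk of $f$ send $w(f)$ to every piece that it traverses. By Lemma~\ref{lem:walk}, every tree edge $e$ then satisfies
\begin{equation}
\label{eq:inv}
\mc(e)=\min\{\tau(X): X\text{ is a piece containing }e\}.
\end{equation}

Now, for $k=K,K-1,\dots,2$, every vertex $v$ of rank $k$ sends $\tau(B(v))$ to the pieces $\{e_v\}$, $B(v')$, and $B(v'')$, and resets $\tau(B(v))$ to $\infty$. This takes $O(1)$ rounds for each $k$. It preserves \eqref{eq:inv}, because these three pieces partition $B(v)$ by \eqref{eq:split}. Tags only move to single edges and to blocks of lower rank, so at the end all pieces with more than one edge have tag $\infty$. Then \eqref{eq:inv} reads $\mc(e)=\tau(\{e\})$.
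\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sens}]
Compute $\hi$ as in the proof of Theorem~\ref{thm:ver}, compute $\mc$ by Lemma~\ref{lem:mc}, and apply Observation~\ref{obs:sens}.
\end{proof}

\begin{remark}
\label{rem:forest}
If $T$ is a forest on $V$, root it by Theorem~\ref{thm:root} and attach all roots to a new vertex by edges of weight $\infty$. Depths grow by one. A non-tree edge $f$ between two components of $T$ gets $\hi(f)=\infty$ and correctly causes rejection. All other paths $P(f)$ avoid the new edges. Both theorems therefore hold for minimum spanning forests.
\end{remark}

\appendix

\section{Rooting a Tree}
\label{app:root}

This appendix proves Theorem~\ref{thm:root} for a tree, and a reader who accepts that theorem can skip it. The plan is due to Balliu et al.\ \cite{BLMOU23}: guess the diameter, shrink the tree, and let every vertex explore all directions except the largest. We let the data of a vertex spread over many machines, which removes their distinction between light and heavy vertices. As the root $r$ we take the vertex with the smallest identifier. The first lemma is a variant of the contraction step of \cite{CC22}.

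\begin{lemma}
\label{lem:shrink}
In a tree with $1\le\mu<n$ edges, one can contract an $\Omega(\delta)$ fraction of the edges in $O(1)$ rounds. A rooting of the contracted tree at the image of $r$ yields a rooting of the given tree at $r$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Write the identifiers in base $\lceil n^{\delta/2}\rceil$, with $L=O(1/\delta)$ digits. Choose a digit position in which the endpoints of at least $\mu/L$ edges differ. For each pair of digit values, count the edges whose endpoints have these values in that position. The $O(n^\delta)$ counts fit on one machine. It greedily colors the digit values red and blue so that at least $\mu/(2L)$ edges become bichromatic.

The bichromatic edges form a forest, so they have at least $\mu/(2L)$ distinct endpoints. At least half of these have the same color, say red. Merge each such red vertex into one blue neighbor. This contracts vertex-disjoint stars with at least $\mu/(4L)$ edges in total.

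To lift a rooting, keep the orientation of the uncontracted edges. Orient each star towards $r$ if it contains $r$, and otherwise towards the vertex at which its parent edge leaves it.
\end{proof}

\begin{lemma}
\label{lem:explore}
Given an integer $t\ge1$ and a tree with $\nu\le n$ vertices and a chosen vertex $r$, one can, in $O(t)$ rounds, either root the tree at $r$ or report failure. Failure does not occur if the diameter is at most $2^t$ and $\nu\le n/8^t$.
\end{lemma}
\begin{proof}
\emph{Procedure.} A \emph{link} is a pair $\{x,y\}$ of distinct vertices, stored with the first and last edge of the tree path between them. We call these edges its \emph{directions} at $x$ and at $y$. Initially the links are the tree edges. An \emph{offer} to $x$ is a pair of links $\{x,y\},\{y,z\}$ whose directions at $y$ differ, so that $y$ is an inner vertex of the path from $x$ to $z$. The direction of the offer is that of $\{x,y\}$ at $x$.

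In a \emph{phase}, each vertex $x$ picks one direction with the most offers and accepts the offers in all other directions. An accepted offer adds the link $\{x,z\}$, and duplicate links are removed. We run $5t$ phases, but report failure as soon as the total number of accepted offers would exceed $3n$.

Next, we mark $r$ and repeat the following three times. Suppose that $y$ is marked, and that the direction at $y$ of a link $\{y,x\}$ is not the parent edge of $y$. Then $x$ is a descendant of $y$, so the direction of the link at $x$ is the parent edge of $x$. We record this edge and mark $x$. We report failure if a vertex remains unmarked. Otherwise the rooting is correct.

\emph{Implementation.} List every link at both endpoints, and sort the list by endpoint and direction. The links $\{y,z\}$ that form an offer with a given $\{x,y\}$ occupy at most two contiguous ranges of the list. So the offers can be counted, for each vertex and direction, without being listed. Prefix sums then number the accepted offers, and a record for each number looks up its two links. There are always at most $4n$ links, and a phase takes $O(1)$ rounds.

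\emph{Few offers are accepted.} Assume now that the diameter is at most $2^t$ and that $\nu\le n/8^t$. For fixed $x$ and $z$ there are at most $2^t$ offers, one for each possible $y$. The direction rejected by $x$ has at least as many offers as the direction of its parent, if it has one. So $x$ accepts at most as many offers as lead to its proper descendants, which is at most $2^t$ per descendant. The numbers of proper descendants sum to the total depth of all vertices, which is at most $\nu2^t$. A phase therefore accepts at most $\nu4^t\le n/2^t$ offers, and all phases together accept at most $5tn/2^t<3n$.

\emph{All vertices are marked.} A \emph{route} to $v$ is a sequence $r=x_0,\dots,x_k=v$ of vertices, in order along the tree path, in which consecutive vertices are linked. Initially there is a route with $k\le2^t$. Among five consecutive vertices $x_i,\dots,x_{i+4}$, the middle one has offers leading to $x_i$ and to $x_{i+4}$. Their directions differ, so it accepts at least one of them. Cutting the route into groups of four links, we see that a phase reduces $k$ to at most $k-\lfloor k/4\rfloor$. This is at most $6k/7$ when $k\ge4$. Since $(6/7)^5<1/2$, after $5t$ phases every vertex has a route with $k\le3$, and so it gets marked.
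\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root} for a tree]
Try $t=1,2,4,\dots$ in turn. For each $t$, apply Lemma~\ref{lem:shrink} $O(t)$ times, until either one vertex or at most $n/8^t$ vertices remain. The intermediate trees have geometrically decreasing numbers of edges, so all of them can be kept in $O(n)$ words. Unless only one vertex remains, apply Lemma~\ref{lem:explore} to the last tree. If this fails, discard the contracted trees and go to the next $t$. Otherwise lift the rooting back to the given tree.

Contraction does not increase the diameter, so the attempt succeeds at the latest when $2^t\ge D$. An attempt takes $O(t)$ rounds, and the total is $O(\log D)$.
\end{proof}

\end{document}
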